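\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\ve}{\varepsilon}
\newcommand{\eff}{{\rm eff}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\he}{\mathcal{H}^\varepsilon}
\newcommand{\Ot}{\widetilde{\Omega}}
\newcommand{\Oe}{\widetilde{\Omega}_\varepsilon}
\newcommand{\Se}{\widetilde{\Sigma}_\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Localization of eigenfunctions in a perforated domain with Fourier boundary conditions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chiad\`o Piat, Pankratova and Piatnitski proved that a Fourier condition with a variable coefficient on the holes of an $\ve$-periodically perforated domain localizes the low eigenfunctions. After rescaling, the eigenpairs are those of a harmonic oscillator, up to a corrector and an error $O(\ve^{1/4})$. We give a short proof of this theorem with the same hypotheses, norms and rate, multiple eigenvalues included. Parseval's identity and Weyl's inequality replace the extraction of subsequences, the two-scale limit and the counting of multiplicities.
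\end{abstract}

\section{Introduction}

This paper concerns the bottom of the spectrum of the problem
\begin{equation}\label{prob}
\left\{
\begin{array}{ll}
-\dv\big(a(x/\ve)\nabla u^\ve\big)=\lambda^\ve u^\ve & \text{in }\Omega_\ve,\\[1mm]
a(x/\ve)\nabla u^\ve\cdot\nu+q(x)u^\ve=0 & \text{on }\Sigma_\ve,\\[1mm]
u^\ve=0 & \text{on }\partial\Omega .
\end{array}
\right.
\end{equation}
Here $\Omega_\ve$ is a bounded domain $\Omega\subset\R^d$ with an $\ve$-periodic array of holes removed, $\Sigma_\ve$ is the surface of the holes, and $\nu$ is the outer normal. The coefficient $q$ has a single global minimum, which is interior and non-degenerate.

Chiad\`o Piat, Pankratova and Piatnitski \cite{CPP} showed that the eigenfunctions concentrate within a distance of order $\ve^{1/4}$ from the minimum point. They identified the limit operator as a harmonic oscillator and proved error estimates of order $\ve^{1/4}$. A related effect, caused by a large potential and occurring in the scale $\ve^{1/2}$, had been found in \cite{AP}.

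The proof in \cite{CPP} homogenizes the problem twice. First, approximate eigenfunctions and the Vishik--Lyusternik lemma produce enough eigenvalues near each eigenvalue of the oscillator. Then a compactness lemma, a two-scale passage to the limit and a count of multiplicities show that there are no others. A second application of the Vishik--Lyusternik lemma gives the estimate for the eigenfunctions.

Later work on neighbouring problems also passes to the limit. In \cite{PP} a thin perforated cylinder is treated by two-scale convergence, without error estimates. In \cite{Ca} the coefficient $q$ vanishes on a subdomain, and $\Gamma$-convergence is combined with the Vishik--Lyusternik lemma.

In domains without holes, eigenvalue estimates have been derived by the min-max principle from homogenization estimates for arbitrary $L^2$ right-hand sides; see \cite{KLS}, and \cite{AV} for confining potentials. We shall not need such estimates.

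Our observation is that the second homogenization can be dropped, because the estimate for the approximate eigenfunctions $V_k$ already contains the missing information. It says that the energy product of $V_k$ with \emph{any} function $w$ is close to the $k$th coefficient of $w$ in the eigenbasis of the oscillator. By Parseval's identity, a function orthogonal to $V_1,\dots,V_n$ therefore has a large Rayleigh quotient (Lemma~\ref{l-gap}). The constant in this bound is far from sharp, but this does not matter, since $n$ is at our disposal. The inverse operator is then within $O(\ve^{1/4})$ of the direct sum of an explicit diagonal matrix and an operator of small norm. The numbering of the eigenvalues, their multiplicities and both error estimates all follow from this fact.

The rescaling, the approximate eigenfunctions and the computation of their residual follow \cite{CPP}, and Section~\ref{s-aux} contains variants of standard averaging inequalities also used there. All of this is proved below; no result of \cite{CPP} is assumed. Pairing trial functions with a lower bound on a subspace of finite codimension is classical in semiclassical analysis \cite{Si}, where an asymptotically sharp bound is obtained by localization. An energy-orthogonal splitting whose second component is small in $L^2$ is used for numerical eigenvalue computations in \cite{MP}.

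\section{Problem statement}

Let $K=(0,1)^d$, and let $E\subset\R^d$ be a connected, $\mathbb Z^d$-periodic open set with Lipschitz boundary. We suppose that $Y=K\cap E$ is connected and that $\R^d\setminus E$ is the union of the integer translates of a compact set $B^0\subset K$. Put $\Sigma^0=\partial B^0$, and write $|Y|$ for the volume of $Y$ and $|\Sigma^0|$ for the area of $\Sigma^0$. For a bounded Lipschitz domain $\Omega$ let\footnote{In \cite{CPP} the set $I_\ve$ is defined by $\ve(i+Y)\subset\Omega$. For small $\ve$ this is the same condition, because no component of $\R^d\setminus\Omega$ fits inside a hole.} $I_\ve=\{i\in\mathbb Z^d:\ \ve(i+K)\subset\Omega\}$ and
\[
\Omega_\ve=\Omega\setminus\bigcup_{i\in I_\ve}\ve(i+B^0),\qquad
\Sigma_\ve=\bigcup_{i\in I_\ve}\ve(i+\Sigma^0).
\]
The hypotheses are those of \cite{CPP}.
\begin{itemize}
\item[\textbf{(H1)}] The matrix $a(y)$ is real and symmetric, and $a(y)\xi\cdot\xi\ge\Lambda|\xi|^2$ with $\Lambda>0$.
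\item[\textbf{(H2)}] Its entries are $\mathbb Z^d$-periodic and belong to $L^\infty(\R^d)$.
\item[\textbf{(H3)}] $q\in C^3(\R^d)$ and $q>0$.
\item[\textbf{(H4)}] The origin lies in $\Omega$ and is the only point where $q$ attains its minimum over $\overline\Omega$. The Hessian $H(q)$ at the origin is positive definite.
\end{itemize}
Problem \eqref{prob} is understood in the weak sense. Its eigenvalues, repeated according to multiplicity, are $\lambda_1^\ve\le\lambda_2^\ve\le\cdots$, with real eigenfunctions $u_j^\ve$.

To define the limit problem, let $N=(N_1,\dots,N_d)$ be a periodic $H^1$ solution of the cell problem
\begin{equation}\label{cell}
\int_Y a\nabla(y_m+N_m)\cdot\nabla\eta\,dy=0\qquad\text{for all periodic }\eta\in H^1(Y).
\end{equation}
We extend $N$ into the holes in any way that makes it a periodic function in $H^1_{\rm loc}(\R^d)$. Set
\[
a^\eff_{im}=\frac1{|Y|}\int_Y\big(a\nabla(y_m+N_m)\big)_i\,dy,\qquad
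\varkappa(x)=\frac{|\Sigma^0|}{|Y|}\,q(x),\qquad
Q=\frac{|\Sigma^0|}{2|Y|}\,H(q).
\]
As is classical, $a^\eff$ is symmetric and positive definite. The harmonic oscillator
\begin{equation}\label{osc}
-\dv(a^\eff\nabla v)+(z^TQz)\,v=\mu v\qquad\text{in }\R^d
\end{equation}
has eigenvalues $0<\mu_1\le\mu_2\le\cdots\to\infty$. Its eigenfunctions $v_k$ are Schwartz functions and form an orthogonal basis of $L^2(\R^d)$. With the notation
\[
\langle u,w\rangle=|Y|\int_{\R^d}uw\,dz,\qquad
(u,w)_Q=|Y|\int_{\R^d}\big(a^\eff\nabla u\cdot\nabla w+(z^TQz)\,uw\big)\,dz,
\]
we normalize them by
\begin{equation}\label{norm-v}
(v_k,v_m)_Q=\mu_k\langle v_k,v_m\rangle=\delta_{km}.
\end{equation}

Here is the qualitative form of the result. The complete statement, with error estimates, is Theorem~\ref{t-full}.

\begin{theorem}[\cite{CPP}]\label{t-short}
Assume \textbf{(H1)--(H4)}, and define $\mu_j^\ve$ and $v_j^\ve$ by
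\begin{equation}\label{repr}
\lambda_j^\ve=\frac1\ve\,\frac{|\Sigma^0|}{|Y|}\,q(0)+\frac{\mu_j^\ve}{\sqrt\ve},\qquad
u_j^\ve(x)=v_j^\ve\Big(\frac{x}{\ve^{1/4}}\Big).
\end{equation}
Then $\mu_j^\ve\to\mu_j$ as $\ve\to0$, for every $j$. When $\mu_j$ is simple, so is $\mu_j^\ve$ for small $\ve$, and $v_j^\ve$, suitably normalized and extended, tends to $v_j$ in $L^2(\R^d)$.
\end{theorem}

\section{Proof of Theorem~\ref{t-short}}

\subsection{Preliminaries. Rescaled problem}

Throughout, $\ve$ is small and
\[
\tau=\ve^{1/4},\qquad h=\ve^{3/4}=\tau^3 .
\]
Constants, including those in $O(\cdot)$, do not depend on $\ve$ or on the arbitrary functions $u,w$. They may depend on the indices of the eigenfunctions involved. The norms of $L^2(\R^d)$ and $H^1(\R^d)$ are written $\|\cdot\|_0$ and $\|\cdot\|_1$. Since $\mu_1>0$, we have $\|u\|_1\le C\|u\|_Q$.

The substitution $x=\tau z$ turns $\Omega,\Omega_\ve,\Sigma_\ve$ into sets $\Ot,\Oe,\Se$, and the period becomes $h$. Let $\he$ be the space of functions in $H^1(\Oe)$ that vanish on $\partial\Ot$. Functions in $H^1_0(\Ot)$ are extended by zero to $\R^d$, and are also regarded, by restriction, as elements of $\he$. In the unknowns \eqref{repr}, problem \eqref{prob} becomes
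\begin{equation}\label{resc}
W(v_j^\ve,w)=\mu_j^\ve\,(v_j^\ve,w)_{L^2(\Oe)}\qquad\text{for all }w\in\he,
\end{equation}
where
\[
W(u,w)=D(u,w)+\frac1{\tau^2}\Big(h\int_{\Se}q(\tau z)\,uw\,d\sigma-\varkappa(0)\int_{\Oe}uw\,dz\Big),
\]
\[
D(u,w)=\int_{\Oe}a(z/h)\nabla u\cdot\nabla w\,dz .
\]
The error in the eigenfunctions will be measured in the norm of the scalar product
\[
(u,w)_{\ve,Q}=D(u,w)+\int_{\Oe}(z^TQz)\,uw\,dz .
\]

We use the standard extension operator $P:\he\to H^1_0(\Ot)$ of \cite{CS}, which satisfies
\begin{equation}\label{ext}
Pw=w\ \text{ in }\Oe,\qquad \|\nabla Pw\|_0\le C\|\nabla w\|_{L^2(\Oe)} .
\end{equation}
It is built cell by cell: subtract the mean over $Y$, apply a fixed bounded extension $H^1(Y)\to H^1(K)$, and add the mean back. The gradient bound follows from Poincar\'e's inequality in $Y$ and is invariant under dilations.

Finally, put $U(z)=\tau^{-2}\big(\varkappa(\tau z)-\varkappa(0)\big)$. By (H3), (H4), the compactness of $\overline\Omega$ and Taylor's formula, there is $c>0$ such that
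\begin{equation}\label{taylor}
U(z)\ge c|z|^2,\qquad |U(z)-z^TQz|\le C\tau|z|^3\qquad\text{for }z\in\Ot .
\end{equation}

\begin{lemma}\label{l-form}
For $u,w\in H^1_0(\Ot)$,
\begin{equation}\label{form}
W(u,w)=D(u,w)+\langle Uu,w\rangle+O(\tau)\|u\|_1\|w\|_1 .
\end{equation}
Moreover, there is a constant $C_0$ such that, for small $\ve$,
\begin{equation}\label{coer}
\|Pw\|_Q^2\le C_0\,W(w,w)\qquad\text{for all }w\in\he .
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l-av} to the pair $q(\tau z)u,\,w$ in the surface integral and to the pair $u,\,w$ in the volume integral. The bracket in the definition of $W$ becomes
\[
\int_{\R^d}\big(|\Sigma^0|\,q(\tau z)-|Y|\,\varkappa(0)\big)uw\,dz+O(h)\|u\|_1\|w\|_1 .
\]
Division by $\tau^2$ gives \eqref{form}. Now take both arguments in \eqref{form} equal to $Pw$. By (H1), \eqref{ext} and \eqref{taylor}, we get $W(w,w)\ge(c'-C\tau)\|Pw\|_Q^2$ with $c'>0$.
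\end{proof}

From now on $\he$ is the Hilbert space with scalar product $W$ and norm $\|\cdot\|_W$. By \eqref{coer},
\begin{equation}\label{dom}
\|Pw\|_1+\|w\|_{\ve,Q}\le C\|w\|_W .
\end{equation}
Define $G:\he\to\he$ by $W(Gu,w)=(u,w)_{L^2(\Oe)}$. This operator is compact, self-adjoint and positive, and $\|G\|\le C$ by \eqref{dom}. By \eqref{resc}, its eigenvalues are $1/\mu_1^\ve\ge1/\mu_2^\ve\ge\cdots$, with eigenvectors $v_j^\ve$. We normalize these by
\begin{equation}\label{norm-ve}
W(v_k^\ve,v_m^\ve)=\delta_{km}.
\end{equation}

\subsection{Approximate eigenfunctions and their orthogonal complement}

Fix $\chi\in C_0^\infty(\Omega)$ equal to $1$ near the origin. Put $\phi_k(z)=\chi(\tau z)v_k(z)$ and
\begin{equation}\label{ansatz}
\widetilde V_k=v_k+hN(z/h)\cdot\nabla v_k,\qquad
V_k=\phi_k+hN(z/h)\cdot\nabla\phi_k .
\end{equation}
Then $V_k\in H_0^1(\Ot)$ and, with summation over $m$,
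\begin{equation}\label{grad}
\nabla V_k=\partial_m\phi_k\,\big[\nabla_y(y_m+N_m)\big](z/h)+hN_m(z/h)\,\nabla\partial_m\phi_k .
\end{equation}
The same formula holds for $\widetilde V_k$, with $v_k$ in place of $\phi_k$. The difference $\phi_k-v_k$ vanishes in a ball of radius of order $1/\tau$, so $\tau^{-1}(\phi_k-v_k)$ is bounded in the Schwartz space. The first inequality of Lemma~\ref{l-osc}, applied term by term, therefore gives
\begin{equation}\label{bounds}
\|\rho V_k\|_0+\|\rho\nabla V_k\|_0\le C,\qquad
\|\rho\,(V_k-v_k)\|_0+\|V_k-\widetilde V_k\|_Q\le C\tau,
\end{equation}
where $\rho(z)=(1+|z|)^3$.

The next lemma is the only place where the cell problem is used.

\begin{lemma}\label{l-res}
For every $k$ and all $w\in H_0^1(\Ot)$,
\begin{align}
(V_k,w)_{L^2(\Oe)}&=\langle v_k,w\rangle+O(\tau)\|w\|_1,\label{res1}\\
W(V_k,w)&=\mu_k\langle v_k,w\rangle+O(\tau)\|w\|_1.\label{res2}
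\end{align}
Consequently,
\begin{equation}\label{quasi}
W(V_k,V_m)=\delta_{km}+O(\tau),\qquad \|GV_k-\mu_k^{-1}V_k\|_W\le C\tau .
\end{equation}
\end{lemma}

\begin{proof}
Relation \eqref{res1} follows from Lemma~\ref{l-av} and \eqref{bounds}.

Let $b_m=\mathbf 1_E\,a\nabla(y_m+N_m)$. This periodic field is locally square integrable, and it is divergence free in $\R^d$ by \eqref{cell}. Its mean over $K$ is the $m$th column of $|Y|a^\eff$. For small $\ve$, the sets $\Oe$ and $hE$ coincide on the support of $\phi_k$. Hence, up to errors $O(h)\|w\|_1$,
\begin{align*}
D(V_k,w)&\simeq\int_{\R^d}\partial_m\phi_k\;b_m(z/h)\cdot\nabla w\,dz\\
&=-\int_{\R^d}w\;b_m(z/h)\cdot\nabla\partial_m\phi_k\,dz
\;\simeq\;-\big\langle\dv(a^\eff\nabla\phi_k),w\big\rangle .
\end{align*}
The first step drops the last term of \eqref{grad}, whose $L^2$ norm is $O(h)$ by Lemma~\ref{l-osc}. The second tests the divergence free field $b_m(z/h)$ with $w\,\partial_m\phi_k$. The third replaces $b_m$ by its mean, again by Lemma~\ref{l-osc}. Replacing $\phi_k$ by $v_k$ in the result costs $O(\tau)\|w\|_1$. Furthermore, by \eqref{taylor} and \eqref{bounds},
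\[
\langle UV_k,w\rangle=\big\langle(z^TQz)\,v_k,w\big\rangle+O(\tau)\|w\|_0 .
\]
Inserting both expressions in \eqref{form} and using equation \eqref{osc}, we obtain \eqref{res2}.

For the first relation in \eqref{quasi}, take $w=V_m$ in \eqref{res2} and use \eqref{bounds} and \eqref{norm-v}. For the second, let $w\in\he$ and apply \eqref{res1} and \eqref{res2} to $Pw$. By \eqref{dom}, this gives $W(GV_k-\mu_k^{-1}V_k,w)=O(\tau)\|w\|_W$.
\end{proof}

We now read \eqref{res2} as a statement about $w$.

\begin{lemma}\label{l-gap}
If $w\in\he$ and $W(V_k,w)=0$ for $k=1,\dots,n$, then
\[
W(Gw,w)\le\Big(\frac{C_0}{|Y|\,\mu_{n+1}}+C_n\tau^2\Big)\|w\|_W^2 .
\]
Here $C_0$ is the constant in \eqref{coer}, which does not depend on $n$.
\end{lemma}

\begin{proof}
Let $u=Pw$ and $c_k=(u,v_k)_Q=\mu_k\langle u,v_k\rangle$. For $k\le n$, relations \eqref{res2} and \eqref{dom} give $c_k=O(\tau)\|w\|_W$. By Bessel's inequality and \eqref{coer},
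\[
\sum_{k\ge1}c_k^2\le\|u\|_Q^2\le C_0\|w\|_W^2 .
\]
The functions $\sqrt{\mu_k}\,v_k$ form an orthonormal basis for $\langle\cdot,\cdot\rangle$, so Parseval's identity yields
\[
|Y|\,W(Gw,w)=|Y|\int_{\Oe}w^2\,dz\le\langle u,u\rangle=\sum_{k\ge1}\frac{c_k^2}{\mu_k}
\le\sum_{k\le n}\frac{c_k^2}{\mu_k}+\frac{C_0}{\mu_{n+1}}\|w\|_W^2 .\qedhere
\]
\end{proof}

\subsection{Justification of the asymptotics}

The following statement contains Theorems 3.1 and 3.2 of \cite{CPP}; see Remark~\ref{r-norm} concerning the normalization.

\begin{theorem}\label{t-full}
Assume \textbf{(H1)--(H4)}. Let $(\mu_p^\ve,v_p^\ve)$ be defined by \eqref{repr}, let the eigenfunctions be normalized by \eqref{norm-v} and \eqref{norm-ve}, and let $\widetilde V_k$ be given by \eqref{ansatz}. Fix $j$ and put $J=\{k:\mu_k=\mu_j\}$. There are $\ve_j,C_j>0$ such that the following holds for $0<\ve<\ve_j$.
\begin{enumerate}
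\item $|\mu_p^\ve-\mu_j|\le C_j\,\ve^{1/4}$ for all $p\in J$.
\item There is an orthogonal matrix $(\beta^\ve_{pk})_{p,k\in J}$ such that, for all $p\in J$,
\begin{equation}\label{main}
\Big\|v_p^\ve-\sum_{k\in J}\beta_{pk}^\ve\widetilde V_k\Big\|_{\ve,Q}\le C_j\,\ve^{1/4},\qquad
\Big\|Pv_p^\ve-\sum_{k\in J}\beta_{pk}^\ve v_k\Big\|_{L^2(\R^d)}\le C_j\,\ve^{1/4}.
\end{equation}
\item $|(\widetilde V_k,\widetilde V_m)_{\ve,Q}-\delta_{km}|\le C_j\,\ve^{1/4}$ for all $k,m\in J$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use two elementary facts. The first is Weyl's inequality, immediate from the min-max principle: the $p$th largest eigenvalues of two compact non-negative self-adjoint operators differ by at most the norm of the difference of the operators. The second is that if a fixed number of vectors have Gram matrix $I+O(\tau)$, then the Gram--Schmidt process moves each of them by $O(\tau)$.

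\medskip\noindent\emph{Block form of $G$.}
Fix $n\ge\max J$ so large that $C_0/(|Y|\mu_{n+1})\le1/(4\mu_j)$. Let $e_1,\dots,e_n\in\he$ be obtained from $V_1,\dots,V_n$ by the Gram--Schmidt process. By \eqref{quasi} and the bound $\|G\|\le C$,
\begin{equation}\label{ek}
\|e_k-V_k\|_W+\|Ge_k-\mu_k^{-1}e_k\|_W\le C\tau,\qquad k\le n .
\end{equation}
Let $\pi$ be the orthogonal projection onto their span, let $\pi^\perp=I-\pi$, and put
\[
G_0=\sum_{k=1}^n\mu_k^{-1}\,W(\cdot,e_k)\,e_k+\pi^\perp G\pi^\perp .
\]
The operator $R=G-G_0$ is self-adjoint, $\pi^\perp R\pi^\perp=0$, and $\|\pi R\|=\|R\pi\|\le C\tau$ by \eqref{ek}. Since $R=R\pi+\pi R\pi^\perp$, we conclude that
\begin{equation}\label{block}
\|G-G_0\|\le C\tau .
\end{equation}

\medskip\noindent\emph{Eigenvalues.}
By Lemma~\ref{l-gap} and the choice of $n$, we have $0\le\pi^\perp G\pi^\perp\le1/(2\mu_j)$ for small $\ve$. So the spectrum of $G_0$ consists of the numbers $1/\mu_1,\dots,1/\mu_n$, with eigenvectors $e_1,\dots,e_n$, and of a part contained in $[0,1/(2\mu_j)]$. In particular, for $p\in J$ the $p$th largest eigenvalue of $G_0$ is $1/\mu_j$. Weyl's inequality and \eqref{block} give
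\begin{equation}\label{weyl}
|1/\mu_p^\ve-1/\mu_j|\le C\tau,\qquad p\in J,
\end{equation}
which proves statement 1.

\medskip\noindent\emph{Eigenfunctions.}
The eigenspace of $G_0$ for $1/\mu_j$ is $L=\operatorname{span}\{e_k:k\in J\}$. The rest of the spectrum of $G_0$ is at distance at least $\gamma>0$ from $1/\mu_j$, with $\gamma$ independent of $\ve$. For $p\in J$, the spectral theorem, \eqref{block} and \eqref{weyl} give
\[
\gamma\dist(v_p^\ve,L)\le\|(G_0-\mu_j^{-1})v_p^\ve\|_W\le\|G_0-G\|+|1/\mu_p^\ve-1/\mu_j|\le C\tau .
\]
The projections of the vectors $v_p^\ve$, $p\in J$, onto $L$ thus have Gram matrix $I+O(\tau)$. The Gram--Schmidt process turns them into an orthonormal basis of $L$, which we write as $\sum_{k\in J}\beta^\ve_{pk}e_k$, $p\in J$, with an orthogonal matrix $\beta^\ve$. Together with \eqref{ek}, this shows that
\begin{equation}\label{inW}
\|r_p\|_W\le C\tau,\qquad\text{where}\quad r_p=Pv_p^\ve-\sum_{k\in J}\beta_{pk}^\ve V_k .
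\end{equation}

\medskip\noindent\emph{Change of norms.}
The first estimate in \eqref{main} follows from \eqref{inW}, \eqref{dom} and \eqref{bounds}, because $\|\cdot\|_{\ve,Q}\le C\|\cdot\|_Q$. The same three relations give $\|r_p\|_{L^2(\Oe)}\le C\tau$ and $\|r_p\|_1\le C$. Hence $\|r_p\|_0^2\le C(\tau^2+h)$ by Lemma~\ref{l-av}, and the second estimate follows since $\|V_k-v_k\|_0\le C\tau$. Finally, Lemma~\ref{l-av}, \eqref{taylor}, \eqref{bounds} and \eqref{form} give
\[
(V_k,V_m)_{\ve,Q}=D(V_k,V_m)+\langle UV_k,V_m\rangle+O(\tau)=W(V_k,V_m)+O(\tau).
\]
Statement 3 now follows from \eqref{quasi} and \eqref{bounds}.
\end{proof}

Theorem~\ref{t-short} is an immediate consequence. Statement 1 gives the convergence of all the eigenvalues, and hence the simplicity of $\mu_j^\ve$ when $\mu_j$ is simple. In that case $\beta^\ve=\pm1$, and we choose the sign of $v_j^\ve$ so that $\beta^\ve=1$.

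\begin{remark}\label{r-norm}
In the arXiv version of \cite{CPP}, the functions $v_k$ are normalized without the factor $|Y|$ that appears in \eqref{norm-v}. The factor is needed for consistency with \eqref{norm-ve}: without it, \eqref{res2} would give $W(V_k,V_k)\to|Y|$ rather than $1$.
\end{remark}

\begin{remark}
The proof also covers the locally periodic coefficients $a(x,x/\ve)$, $q(x,x/\ve)$ of \cite[Theorem 2.2]{CPP}, which is stated there without proof. Let $a(x,y)$ satisfy (H1) and (H2) uniformly in $x$, let $q(x,y)$ be continuous and periodic in $y$, and let both be Lipschitz in $x$ uniformly in $y$. Suppose that the mean $\bar q(x)$ of $q(x,\cdot)$ over $\Sigma^0$ is of class $C^{2,\alpha}$, $0<\alpha\le1$, and satisfies (H4). Define $N$ and $a^\eff$ from $a(0,\cdot)$, and $\varkappa$ and $Q$ from $\bar q$. Three points change.
\begin{itemize}
\item In Lemma~\ref{l-form}, first replace $q$ by $\bar q$. To estimate the error, freeze the slow argument of $q-\bar q$ in each cell. This changes the bracket in $W$ by $O(\ve)\|u\|_1\|w\|_1$, by Lemma~\ref{l-av} applied to $|u|$ and $|w|$. The frozen weight has mean zero on $\Sigma^0$, so it contributes $O(h)\|u\|_1\|w\|_1$ by the cell argument in the proof of Lemma~\ref{l-av}.
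\item In Lemma~\ref{l-res}, first replace $a(\tau z,z/h)$ by $a(0,z/h)$. By \eqref{bounds}, the error is at most $C\tau\|\rho\nabla V_k\|_0\|w\|_1=O(\tau)\|w\|_1$.
\item The remainder in \eqref{taylor} becomes $C\tau^\alpha|z|^{2+\alpha}$.
\end{itemize}
Theorem~\ref{t-full} then holds with $\bar q(0)$ in \eqref{repr} and with the error $C_j\ve^{\alpha/4}$.
\end{remark}

\section{Auxiliary results}\label{s-aux}

The two averaging inequalities below do not rely on any result of Section~3.

\begin{lemma}\label{l-av}
For $u,w\in H_0^1(\Ot)$,
\[
\Big|\int_{\Oe}uw\,dz-|Y|\int_{\R^d}uw\,dz\Big|
+\Big|h\int_{\Se}uw\,d\sigma-|\Sigma^0|\int_{\R^d}uw\,dz\Big|\le Ch\,\|u\|_1\|w\|_1 .
\]
\end{lemma}

\begin{proof}
By density we may take $u,w\in C_0^\infty(\Ot)$. Put $f=uw$. Since $\|\nabla f\|_{L^1}\le2\|u\|_1\|w\|_1$, it suffices to bound the left-hand side by $Ch\|\nabla f\|_{L^1}$. The functionals
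\[
F\mapsto\int_YF\,dy-|Y|\int_KF\,dy,\qquad
F\mapsto\int_{\Sigma^0}F\,d\sigma-|\Sigma^0|\int_KF\,dy
\]
are bounded on $W^{1,1}(K)$, the second by the trace theorem, and they vanish on constants. By Poincar\'e's inequality, both are bounded by $C\|\nabla F\|_{L^1(K)}$. Apply this to $F(y)=f(h(i+y))$, multiply by $h^d$, and sum over $i\in I_\ve$. This gives the required bound for the contribution of the perforated cells.

The rest of $\Ot$ lies, up to a null set, in the strip $S=\{z\in\Ot:\dist(z,\partial\Ot)\le\sqrt d\,h\}$, and it contributes at most $C\int_S|f|\,dz$. For $F\in C_0^\infty(\Omega)$ and small $t$, integration along vertical segments in the Lipschitz charts of $\partial\Omega$ gives
\[
\int_{\{\dist(x,\partial\Omega)\le t\}}|F|\,dx\le Ct\int_\Omega|\nabla F|\,dx .
\]
Taking $t=\sqrt d\,\ve$ and rescaling, we obtain $\int_S|f|\,dz\le Ch\|\nabla f\|_{L^1}$.
\end{proof}

\begin{lemma}\label{l-osc}
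Let $g\in L^2_{\rm loc}(\R^d)$ be periodic with mean $\bar g$, let $0<h\le1$, and let $|\psi(z)|\le M(1+|z|)^{-d}$. Then
\[
\|g(\cdot/h)\,\psi\|_0\le CM\|g\|_{L^2(K)} .
\]
If in addition $\psi\in C_0^1(\R^d)$ and $|\nabla\psi(z)|\le M(1+|z|)^{-d}$, then for all $w\in H^1(\R^d)$
\[
\Big|\int_{\R^d}\big(g(z/h)-\bar g\big)\,\psi w\,dz\Big|\le CMh\,\|g\|_{L^2(K)}\|w\|_1 .
\]
\end{lemma}

\begin{proof}
On a cell $T=h(i+K)$, any two values of $1+|z|$ differ by a factor of at most $1+\sqrt d$. Therefore
\[
\int_Tg(z/h)^2\psi^2\,dz\le CM^2\|g\|_{L^2(K)}^2\int_T(1+|z|)^{-2d}\,dz,
\]
and summation over the cells proves the first inequality.

Solving Poisson's equation on the torus, write $g-\bar g=\dv\Phi$ with a periodic field $\Phi$ such that $\|\Phi\|_{L^2(K)}\le C\|g\|_{L^2(K)}$. The integral in the second inequality equals
\[
-h\int_{\R^d}\Phi(z/h)\cdot(w\nabla\psi+\psi\nabla w)\,dz .
\]
It remains to apply the Cauchy--Schwarz inequality and the first inequality, with $|\Phi|$ in place of $g$.
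\end{proof}

\end{document}
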